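\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\ploi}{PL_+(I)}
\newcommand{\supp}[1]{\mathsf{Supp}(#1)}
\newcommand{\breaks}[1]{\mathscr{B}_{#1}}
\newcommand{\orb}[1]{\mathscr{O}(#1)}

\begin{document}

\title[A short proof of a solubility criterion]
{A short proof of the solubility criterion for finitely generated groups of PL homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleak, Brough and Hermiller proved that, for a finitely generated group of orientation-preserving piecewise-linear homeomorphisms of the interval, non-solubility is equivalent to the presence of a transition chain, of a one-sided overlap, or of an infinite tower. They also bounded the derived length of a soluble such group by the number of breakpoints of its generators. Their proof rests on Bleak's geometric classification of soluble groups of PL homeomorphisms. We give a short proof of the whole theorem directly from the definitions. One further paragraph recovers Bleak's classification.
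\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The papers \cite{bpgsc,bpnsc} of Bleak show how to read solubility from dynamics in the group $\ploi$ of orientation-preserving piecewise-linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints. Building on them, Bleak, Brough and Hermiller \cite{BBH} found several equivalent obstructions to the solubility of a finitely generated subgroup. The purpose of this paper is to prove their theorem without the underlying theory.

We recall the terms involved. An \emph{orbital} of $g\in\ploi$ is a connected component of the set of points moved by $g$. For $G\le\ploi$, let $\orb{G}$ be the set of all orbitals of elements of $G$. Then $G$ admits
\begin{itemize}
\item a \emph{transition chain} if $\orb{G}$ has members $(a,b)$ and $(c,d)$ with $a<c<b<d$;
\item a \emph{one-sided overlap} if two distinct members of $\orb{G}$ have the same left end or the same right end;
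\item a \emph{tower of height $n$} if $\orb{G}$ has members $A_1\supsetneq\cdots\supsetneq A_n$, and a \emph{tower of infinite height} if it has members $A_1\supsetneq A_2\supsetneq\cdots$.
\end{itemize}
A \emph{breakpoint} of $g$ is a point of $(0,1)$ at which $g$ is not differentiable. For $X\subseteq\ploi$, we write $\breaks{X}$ for the set of all breakpoints of members of $X$. The following is \cite[Theorem~3.2]{BBH}.

\smallskip

\noindent{\bf Theorem~\ref{main}.}
\emph{For a finite subset $X$ of $\ploi$, these four conditions on $G=\langle X\rangle$ are equivalent:
\begin{enumerate}
\item $G$ is non-soluble;
\item $G$ admits a transition chain;
\item $G$ admits a one-sided overlap;
\item $G$ admits a tower of infinite height.
\end{enumerate}
When they fail, $G$ has derived length at most $|\breaks{X}|$.}

\smallskip

The proof in \cite{BBH} is the only earlier one known to us. It takes three results as input: the equality of derived length and maximal tower height \cite[Theorem~1.1]{bpgsc}, the passage from transition chains to infinite towers \cite[Lemma~1.4]{bpgsc}, and the structure of groups without transition chains \cite[Lemma~2.7]{bpnsc}. Behind these lie a division into balanced and imbalanced groups, which comes from Brin's Ubiquity Theorem \cite{brinU}, and case-by-case constructions of the special towers called exemplary.

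We use none of this. To pass from an overlap to non-solubility, we show that one particular point is moved by every term of the derived series (Lemma~\ref{lem:nonsoluble}). The induction keeps track of that point alone, so no exemplary tower has to be built. This is the largest saving, and we have not seen the argument elsewhere. In the other direction we need just one property of a group without overlaps: an orbital that contains one end of another contains both ends. From it we find that a tower of height $n$ cuts out $n$ disjoint invariant sets, each of which must meet $\breaks{X}$. Bleak's classification, the main input to \cite{BBH}, becomes a by-product (Corollary~\ref{cor:depth}).

Several of our steps use earlier ideas, although all are proved in full below.
\begin{itemize}
\item Bounding the height of a tower by counting orbits of breakpoints is the central idea of \cite{BBH}, and Lemma~\ref{lem:basic}(3) is a form of their Lemma~3.1. Our Lemma~\ref{lem:layer} keeps two devices from their proof: walking along adjacent orbitals to reach a breakpoint, and excluding an element that moves two ends in opposite directions. The first half of Lemma~\ref{lem:overlaps} condenses their proof of $(2)\Rightarrow(3)$.
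\item The triviality of commutators near a common fixed point, and the practice of pushing points into the region where they are trivial, go back to Brin and Squier \cite{BS}.
\item The overlaps considered here are known in one-dimensional dynamics as crossings; see \cite{Navas}. The fixed-point argument in the second half of Lemma~\ref{lem:overlaps} is of a kind that is standard there.
\item The statement of Lemma~\ref{lem:derived} is contained in \cite[Theorem~1.1]{bpgsc}. Akhmedov \cite{Akhmedov} has shown that bounded tower height forces solubility even without piecewise linearity.
\end{itemize}

Bleak proved that a subgroup of $\ploi$ with a transition chain contains a copy of Brin's non-soluble group $B$ \cite[Theorem~1.4]{bpnsc}. As in \cite{BBH}, this and Theorem~\ref{main} show that $B$ embeds in every finitely generated non-soluble subgroup. That embedding theorem and the algorithms of \cite{BBH} are separate results, which we neither use nor reprove.

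Section~\ref{sec:ploi} fixes notation and collects elementary facts. Section~\ref{sec:main} proves Theorem~\ref{main}, and Section~\ref{sec:depth} deduces Bleak's classification.

\section{Orbitals and breakpoints in $\ploi$}\label{sec:ploi}

\subsection{Actions, supports, and slopes}

Groups act on the right, and $\supp{g}=\{x\in I\mid xg\ne x\}$. For $A\subseteq I$ we put $AG=\bigcup_{g\in G}Ag$. A group \emph{moves} a point if one of its elements does, and \emph{fixes} it otherwise. The derived series is $G^{(0)}=G$, $G^{(n+1)}=(G^{(n)})'$.

An element $g\in\ploi$ has finitely many orbitals. Each orbital $A$ is an open interval whose ends are fixed by $g$, and $g$ moves all points of $A$ in the same direction. For $x\in A$, the points $xg^m$ with $m\in\Zbb$ accumulate at both ends of $A$. Since $Ah$ is an orbital of $h^{-1}gh$, a group $G$ permutes $\orb{G}$. We use these facts without comment.

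\begin{lemma}\label{lem:basic}
Let $G=\langle X\rangle\le\ploi$ and $f\in\ploi$.
\begin{enumerate}
\item If $G$ fixes $a\in[0,1)$, then each element of $G'$ is the identity on some interval $[a,a+\epsilon)$ with $\epsilon>0$.
\item Each orbital $(a,b)$ of $f$ contains a breakpoint of $f$. If $a>0$, then $a$ is a breakpoint of $f$ or the right end of another orbital of $f$.
\item If a $G$-invariant set $S\subseteq(0,1)$ contains a breakpoint of an element of $G$, then $S$ meets $\breaks{X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right-hand slope at $a$ is a homomorphism from $G$ to an abelian group, so it equals $1$ on $G'$.

(2) An affine map fixing $a$ and $b$ is the identity, so $f$ is not affine on $[a,b]$. If $f$ is affine on a neighbourhood of $a>0$, then its slope there is not $1$, so it moves the points just to the left of $a$.

(3) By the chain rule and the invariance of $S$, the elements of $G$ with no breakpoint in $S$ form a subgroup. This subgroup is proper, so it does not contain $X$.
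\end{proof}

\subsection{Groups without overlaps}\label{ss:ends}

Suppose that $(a,b)$ and $(c,d)$ belong to $\orb{G}$, and that $(c,d)$ contains $b$ but not $a$. Then $a\le c<b<d$. The two intervals form a transition chain if $a<c$, and a one-sided overlap if $a=c$. The case in which $(c,d)$ contains $a$ but not $b$ is symmetric. Hence a group admitting neither configuration has the following property.
\begin{equation}\tag{E}\label{E}
\text{If $A,C\in\orb{G}$ and $C$ contains an end of $A$, then $\overline{A}\subset C$.}
\end{equation}

\section{Overlaps, towers, and the derived series}\label{sec:main}

The first two lemmas treat groups with overlaps, and the next two treat groups satisfying \eqref{E}. In all four, $G$ is an arbitrary subgroup of $\ploi$.

\begin{lemma}\label{lem:overlaps}
The group $G$ admits a transition chain if and only if it admits a one-sided overlap.
\end{lemma}

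\begin{proof}
Let $f,g\in G$ have orbitals $(a,b)$ and $(c,d)$ respectively, with $a<c<b<d$. Let $(u,v)$ be the component of $\supp{f}\cup\supp{g}$ containing them. It is a finite union of orbitals of $f$ and $g$, so one of these has the form $(u,w)$. As $f$ fixes $b$ and $g$ fixes $c$, we have $w<v$. Hence some $h\in\{f,g\}$ moves $w$. Since $h$ fixes $u$, the orbitals $(u,w)$ and $(u,w)h=(u,wh)$ form a one-sided overlap.

Conversely, suppose that $G$ admits a one-sided overlap. After reflecting $I$ and inverting an element if necessary, we have $f,g\in G$ and $a<c<b$ such that
\begin{equation}\tag{$*$}\label{normal}
\text{$f$ has orbital $(a,c)$,\qquad $g$ has orbital $(a,b)$,\qquad $cg<c$.}
\end{equation}
Choose $x\in(a,c)$, and then $m\in\Zbb$ with $xf^m<xg$. The element $h=f^mg^{-1}$ satisfies $xh<x$ and $ch=cg^{-1}>c$, so it fixes a point of $(x,c)$. The orbital $(p,q)$ of $h$ containing $c$ therefore has $a<p<c<q$, and forms a transition chain with $(a,c)$.
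\end{proof}

\begin{lemma}\label{lem:nonsoluble}
If $G$ admits a one-sided overlap, then $G$ admits a tower of infinite height and is non-soluble.
\end{lemma}

\begin{proof}
Take $f$ and $g$ as in \eqref{normal}. The orbitals $(a,c)g^n=(a,cg^n)$ for $n\ge0$ form a tower of infinite height.

Let $H=\langle f,g\rangle$, which fixes $a$. We show that $H^{(n)}$ moves $c$ for every $n\ge1$, using the following observation about a subgroup $N\le H$.
\begin{quote}
\emph{If an element of $N$ fixes one point of the orbit $cN$ and moves another, then $N'$ moves $c$.}
\end{quote}
Indeed, if the stabiliser of $c$ in $N$ contains $N'$, then it is normal in $N$, and so it is the stabiliser of every point of $cN$.

Since $f$ fixes $c$ and moves $cg\in(a,c)$, the observation shows that $H'$ moves $c$.

Now let $N=H^{(n)}$ with $n\ge1$, and suppose that $h\in N$ moves $c$. The point $p=\inf(cN)$ is fixed by $N$, so $a\le p<c$. As $f$ normalises $N$, the group $N$ fixes every point $pf^m$. If $p>a$, these points accumulate at $c$, which is impossible because $h$ moves $c$. Thus $p=a$. By Lemma~\ref{lem:basic}(1), the element $h\in H'$ is the identity on some $[a,a+\epsilon)$, and so it fixes a point of $cN$. It also moves $c$, so the observation shows that $N'=H^{(n+1)}$ moves $c$.
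\end{proof}

\begin{lemma}\label{lem:derived}
If $G$ satisfies \eqref{E} and $G^{(n)}\ne1$, then $G$ admits a tower of height $n+1$.
\end{lemma}

\begin{proof}
Let $A\in\orb{G^{(k)}}$ with $k\ge1$. By Lemma~\ref{lem:basic}(1), some element of $G^{(k-1)}$ moves the left end of $A$. By \eqref{E}, an orbital of that element contains $\overline{A}$. Start with any member of $\orb{G^{(n)}}$ and apply this for $k=n,\dots,1$.
\end{proof}

\begin{lemma}\label{lem:layer}
If $G$ satisfies \eqref{E} and $A\subsetneq C$ are members of $\orb{G}$, then $C\setminus AG$ contains a breakpoint of an element of $G$.
\end{lemma}

\begin{proof}
Let $A=(a,b)$ be an orbital of $f\in G$, and put $S=C\setminus AG$. The intervals $C$ and $Ag$, for $g\in G$, all belong to $\orb{G}$. By \eqref{E}, therefore, $S$ contains either both ends or neither end of each orbital of $f$.

We claim that $S$ contains the ends of $A$. The interval $C$ contains one of them, and hence both. Suppose that $a\in Ag$ for some $g\in G$. Then \eqref{E} gives $ag<a<b<bg$, so $g$ moves $a$ and $b$ in opposite directions. But by \eqref{E} again, the orbital of $g$ containing $a$ also contains $b$. This contradiction proves the claim.

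We may thus take the leftmost orbital of $f$ whose ends lie in $S$. Its left end lies in $S\subseteq(0,1)$ and, by this choice, is not the right end of an orbital of $f$. By Lemma~\ref{lem:basic}(2), it is a breakpoint of $f$.
\end{proof}

It remains to count.

\begin{theorem}\label{main}
For a finite subset $X$ of $\ploi$, these four conditions on $G=\langle X\rangle$ are equivalent:
\begin{enumerate}
\item $G$ is non-soluble;
\item $G$ admits a transition chain;
\item $G$ admits a one-sided overlap;
\item $G$ admits a tower of infinite height.
\end{enumerate}
When they fail, $G$ has derived length at most $|\breaks{X}|$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:overlaps} and~\ref{lem:nonsoluble}, conditions (2) and (3) are equivalent and imply (1) and (4). Suppose that (2) and (3) fail, so that $G$ satisfies \eqref{E}.

Let $A_1\supsetneq\cdots\supsetneq A_n$ be a tower. The $n$ sets
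\[
A_1G\setminus A_2G,\quad\dots,\quad A_{n-1}G\setminus A_nG,\quad A_nG
\]
are $G$-invariant and pairwise disjoint. Each contains a breakpoint of an element of $G$: the last by Lemma~\ref{lem:basic}(2), and the others by Lemma~\ref{lem:layer}. By Lemma~\ref{lem:basic}(3), each meets $\breaks{X}$, and so $n\le|\breaks{X}|$.

Hence (4) fails, and Lemma~\ref{lem:derived} gives $G^{(|\breaks{X}|)}=1$. Thus (1) fails as well, and the derived length is at most $|\breaks{X}|$.
\end{proof}

\section{An application to arbitrary subgroups}\label{sec:depth}

Finite generation entered only in the final count. The other lemmas also yield Bleak's classification, once we add a commutator computation of the kind found in \cite[Section~2]{bpnsc}.

\begin{corollary}[{\cite[Theorem~1.1]{bpgsc}}]\label{cor:depth}
Let $G\le\ploi$ and $n\ge0$. Then $G^{(n)}\neq1$ if and only if $G$ admits a tower of height $n+1$.
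\end{corollary}

\begin{proof}
If \eqref{E} fails, then both statements hold for all $n$, by Section~\ref{ss:ends} and Lemmas~\ref{lem:overlaps} and~\ref{lem:nonsoluble}. So assume \eqref{E}. Lemma~\ref{lem:derived} gives one direction. For the other, it suffices to show that if $A\subsetneq C$ are members of $\orb{G}$, then $A\in\orb{G'}$. A tower of height $n+1$ for $G$ then gives one of height $n$ for $G'$, which inherits \eqref{E}, and we conclude by induction from the trivial case $n=0$.

Let $A$ and $C=(u,v)$ be orbitals of $f\in G$ and $g\in G$ respectively. By \eqref{E} we have $\overline{A}\subset C$. If $f$ had an orbital $(p,q)$ with $p\le u<q$, then $q\le\inf A$, so $C$ would contain $q$ but not $p$, contrary to \eqref{E}. As $f$ has finitely many orbitals, it is therefore the identity on some $(u,u+\epsilon)$. Choose a power $k$ of $g$ with $\overline{A}k\subset(u,u+\epsilon)$. The commutator $kf^{-1}k^{-1}f$ agrees with $f$ on $\overline{A}$, and so has $A$ as an orbital.
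\end{proof}

\end{document}
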